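# The Complexity of Verifying Injectivity and Stability in Complex Phase Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of checking whether a given matrix $A\in\mathbb C^{N\times M}$ determines every signal $x$, up to a global phase, from the magnitudes $|Ax|$. We show that this problem is complete for the universal theory of the reals, even when $N=4M+o(M)$. Hence the complement property, which settles the real case, has no complex counterpart unless $\mathrm{NP}=\exists\mathbb R$. We also show that it is NP-hard to distinguish matrices that are not injective from matrices whose condition number is below an absolute constant. Under the Exponential Time Hypothesis, the problem remains intractable when this constant is any number above $\sqrt{4/(4-\pi)}\approx2.159$. This threshold is optimal, since no matrix with $M\ge2$ has a smaller condition number.

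## I. Introduction

We consider phase retrieval in $\mathbb C^M$, where a signal $x$ is observed through the entrywise magnitudes $|Ax|$ of $N$ linear measurements. The matrix $A$ is usable only if these magnitudes determine $x$ up to a global phase, and do so stably. Our objective is to determine how hard it is to verify these two properties for a given $A$.

For real signals and matrices, both properties are well understood. Reference [1] showed that injectivity is equivalent to the *complement property*: however the rows are split into two sets, one of the sets spans $\mathbb R^M$. The authors of [2], [3] expressed the stability constant through the least singular values of the same row sets. In particular, a failure of injectivity always has a short certificate, namely a partition of the rows.

In the complex case, much of the literature concerns the number of measurements. A generic matrix with $N\ge4M-4$ is injective [4], and $N\ge4M-O(\log M)$ is necessary [5]. Reference [6], building on [7], gave an explicit injective matrix with $N=4M-4$. As for stability, the authors of [8] proved that the condition number is at least $\beta_0=\sqrt{4/(4-\pi)}$, and that tall Gaussian matrices approach this value.

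Far less is known about an individual complex matrix. Reference [2] asked for necessary and sufficient conditions for injectivity and stability. It gave a characterization of injectivity, but observed that this ranges over a continuum of vectors, so that it was unclear how to test it. Existing verifications use nets on the sphere [9] or exact computer algebra, as for the frames in $\mathbb C^4$ and $\mathbb C^6$ of [10], [11]. The known hardness results address other tasks. References [12], [13] treat the recovery of a signal from given data. References [14], [15] treat the $2\to4$ norm, which governs the *upper* Lipschitz constant of $x\mapsto|Ax|^2$ and does not decide injectivity. To our knowledge, the complexity of verifying injectivity or stability over $\mathbb C$ has not been determined.

This paper makes three contributions.

1. Injectivity is $\forall\mathbb R$-complete. This holds for $N\le4M+M^\epsilon$, and under randomized reductions for $N=4M-4$. The same classification holds for pure-state informational completeness of quantum measurements.
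2. It is NP-hard to distinguish non-injective matrices from matrices of bounded condition number.
3. Under the Exponential Time Hypothesis (ETH), no polynomial-time algorithm distinguishes non-injective matrices from matrices of condition number at most $\beta_0+\epsilon$. This part uses techniques from [14], [16].

Section II gives the model. Section III treats injectivity, and Sections IV and V treat stability. The longer proofs are in the Appendix.

*Notations:* We write $\mathrm i$ for the imaginary unit and $e_v$ for the standard basis vectors. The symbols $\bar X$, $X^T$ and $X^H$ denote conjugate, transpose and conjugate transpose. The norms $\|X\|$, $\|X\|_F$ and $\|X\|_*$ are the spectral, Frobenius and nuclear norms. Vectors and tensors carry the Euclidean norm, and inner products are conjugate-linear in the first argument. A complex subspace is *rational* if it is given by linear equations with rational coefficients.

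## II. Measurement Model and Problem Formulation

The input is a matrix $A\in\mathbb Z[\mathrm i]^{N\times M}$, written in binary. A row $\phi$ of $A$ produces the measurement $|\phi^Tx|$. Let $\operatorname{dist}(x,y)=\min_{|c|=1}\|x-cy\|$. We call $A$ *injective* if $|Ax|=|Ay|$ implies $\operatorname{dist}(x,y)=0$. Following [8], define the lower Lipschitz constant and the condition number by

$$
L_A=\inf_{\operatorname{dist}(x,y)>0}\frac{\big\||Ax|-|Ay|\big\|}{\operatorname{dist}(x,y)},\qquad \beta_A=\frac{\|A\|}{L_A},
$$

with $\beta_A=\infty$ if $A$ is not injective. By [8], $\beta_A\ge\beta_0$ whenever $M\ge2$. By [17, Theorem 2.1], only orthogonal pairs matter:

$$
L_A=\inf\Big\{\big\||Ax|-|Ay|\big\|:\ x\perp y,\ \|x\|^2+\|y\|^2=1\Big\}.\tag{1}
$$

The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to real solvability of integer polynomial equations and inequalities. It contains NP, and $\forall\mathbb R$ is the class of its complements [18]. We use ETH in the form that 3-SAT with $s$ clauses cannot be decided in time $2^{o(s)}$ [19].

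We say that a row $\phi$ *accepts* a pair $(p,q)$ if

$$
\operatorname{Im}\big(\overline{\phi^Tp}\;\phi^Tq\big)=0 .
$$

The left side is real-bilinear and alternating. Acceptance is therefore unchanged if $(p,q)$ is replaced by another basis of its real span. The following reformulations are essentially those of [2].

**Lemma 1.** *The following are equivalent.*

*(a) $A$ is not injective.*

*(b) Some pair $p,q$, linearly independent over $\mathbb R$, is accepted by every row.*

*(c) Some nonzero Hermitian matrix $H$ of rank at most two satisfies $\phi^TH\bar\phi=0$ for every row $\phi$.*

*Proof:* The equivalence of (a) and (c) is [2, Lemma 9]. For (b), write an arbitrary pair as $x=p+\mathrm iq$, $y=p-\mathrm iq$. Then

$$
|\phi^Tx|^2-|\phi^Ty|^2=-4\operatorname{Im}\big(\overline{\phi^Tp}\,\phi^Tq\big),\qquad e^{\mathrm i\theta}x-e^{-\mathrm i\theta}y=2\mathrm i\,(p\sin\theta+q\cos\theta).
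$$

The second identity shows that $\operatorname{dist}(x,y)=0$ exactly when $p,q$ are dependent over $\mathbb R$. ∎

## III. Hardness of Deciding Injectivity

We begin with a fixed family of rows that forces every ambiguity to come from a real rank-one matrix. Further rows then select among these matrices. A two-stage gadget of this kind, for $2\times2$ transmit covariances, appears in [20].

Write the rows in $\mathbb C^{2n}$ as $\phi=(a,b)$ with $a,b\in\mathbb C^n$. Let $\mathcal G_n$ consist of

- the rows $(a,0)$, $(0,a)$ and $(a,a)$, where $a$ is $e_v$, $e_v+e_w$ or $e_v+\mathrm ie_w$ with $v<w$;
- the rows $(e_v,e_w)$ for all $v,w$.

For $u\in\mathbb R^n$ and real symmetric $S$, define

$$
f_\phi(u)=\operatorname{Im}\big(\overline{a^Tu}\;b^Tu\big),\qquad K(S)=\begin{bmatrix}0&\mathrm iS\\-\mathrm iS&0\end{bmatrix}.
$$

The row $\phi$ accepts the pair $\big((u,0),(0,u)\big)$ if and only if $f_\phi(u)=0$. Moreover,

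$$
\phi^TK(uu^T)\bar\phi=2f_\phi(u).\tag{2}
$$

**Lemma 2.** *Let the rows of $A$ be $\mathcal G_n\cup\mathcal R$. Then $A$ is not injective if and only if some nonzero $u\in\mathbb R^n$ satisfies $f_\phi(u)=0$ for all $\phi\in\mathcal R$. For such $u$, every row of $A$ accepts $\big((u,0),(0,u)\big)$.*

*Proof:* Every $\phi\in\mathcal G_n$ has $f_\phi\equiv0$, which gives sufficiency and the last claim.

Conversely, take $H$ from Lemma 1(c), with $n\times n$ blocks $H_{jl}$. The numbers $a^TX\bar a$, for the vectors $a$ listed above, determine a Hermitian matrix $X$. Hence $H_{11}=H_{22}=0$ and $H_{12}+H_{12}^H=0$. The rows $(e_v,e_w)$ then give $\operatorname{Re}H_{12}=0$. Thus $H=K(S)$ for a real symmetric $S\ne0$. Since $\operatorname{rank}H=2\operatorname{rank}S$, we have $S=\pm uu^T$, and (2) completes the proof. ∎

For real linear forms $\ell_1,\dots,\ell_4$, identified with their coefficient vectors,

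$$
\phi=(\ell_3+\mathrm i\ell_1,\ \ell_2+\mathrm i\ell_4)\quad\Longrightarrow\quad f_\phi=\ell_3\ell_4-\ell_1\ell_2 .\tag{3}
$$

A single row can therefore impose any equation $\ell_1\ell_2=\ell_3\ell_4$ on $u$. This leads to our first main result.

**Theorem 1.** *Deciding whether $A$ is injective is $\forall\mathbb R$-complete. It remains $\forall\mathbb R$-hard under each of the following restrictions.*

*(a) Each row has at most six nonzero entries, with real and imaginary parts in $\{0,\pm1,\pm2\}$.*

*(b) $N\le4M+M^\epsilon$, for any fixed $\epsilon>0$.*

*(c) $N=4M-4$. In this case the reduction is randomized, with one-sided error.*

The proof is given in Appendix A.

A rank-one POVM is a family of rank-one positive semidefinite matrices $E_j$ with sum $I$. It is *informationally complete for pure states* if the numbers $x^HE_jx$ determine every unit vector $x$ up to phase.

**Corollary 1.** *Deciding whether a rank-one POVM with entries in $\mathbb Q(\mathrm i)$ is informationally complete for pure states is $\forall\mathbb R$-complete.*

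*Proof:* Membership follows from the definition. The matrices constructed for Theorem 1(a) have the form in Lemma 2. For each row $(a,b)$, add the row $(a,-b)$, which only negates $f_\phi$. The matrix $G=\sum_\phi\bar\phi\phi^T$ is now block diagonal.

Put $c=\operatorname{Tr}G$. An $LDL^H$ factorization gives $cI-G=\sum_jd_j\bar\psi_j\psi_j^T$, where each $d_j>0$ is rational and each $\psi_j$ is supported in one block. Thus $f_{\psi_j}\equiv0$, and by Lemma 2 none of the new rows affects injectivity. The matrices $\bar\phi\phi^T/c$ and $d_j\bar\psi_j\psi_j^T/c$ form a POVM. Since its outcomes determine $\|x\|$, it is informationally complete for pure states exactly when $A$ is injective. ∎

## IV. NP-Hardness of Approximating the Condition Number

The injective matrices of Section III may be very badly conditioned, so Theorem 1 leaves room for an efficient test that succeeds on all stable matrices. We now exclude such a test. It is convenient to work with a random row acting on a subspace, and the next lemma converts this description into a matrix.

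**Lemma 3.** *Fix $\kappa>1$. Let $\mathcal S\ne\{0\}$ be a rational subspace, and let $\phi$ be uniform on a given list of vectors over $\mathbb Z[\mathrm i]$. One can compute in polynomial time a matrix $A$ with the following properties.*

*(a) If every $\phi$ in the list accepts a fixed pair $p,q\in\mathcal S$ that is independent over $\mathbb R$, then $A$ is not injective.*

*(b) Suppose that $\mathbb E|\phi^Tx|^2\le U\|x\|^2$ on $\mathcal S$, and that $\mathbb E(|\phi^Tx|-|\phi^Ty|)^2\ge\ell>0$ for all orthogonal $x,y\in\mathcal S$ with $\|x\|^2+\|y\|^2=1$. Then $\beta_A\le\kappa\sqrt{U/\ell}$.*

*Proof:* Compute a rational orthogonal basis of $\mathcal S$, and rescale it by rationals so that all norms lie in $[1,\kappa]$. Let $Q$ have these vectors as columns. Then $\|Q\|\le\kappa$ and $\operatorname{dist}(Qz,Qz')\ge\operatorname{dist}(z,z')$. Let $A$ have the rows $Q^T\phi$, multiplied by a common denominator. Part (a) follows from Lemma 1, and part (b) from (1) applied on $\mathcal S$. ∎

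In the reductions below, $\mathcal S=\{0\}$ can occur only for unsatisfiable formulas. In that case we output $A=(1)$, for which $\beta_A=1$.

Our lists come from $t$-wise independent uniform signs. For fixed $t$, a sample space for $d$ such signs can be listed in time polynomial in $d$ [21].

We also need a gap version of the problem of finding a sign vector in a subspace. For $u\in\mathbb C^n$, put

$$
\mu(u)=\frac1n\sum_vu_v^2,\qquad\Delta(u)=\sum_v|u_v^2-\mu(u)| .
$$

**Lemma 4.** *There are a constant $\gamma\in(0,1)$ and a polynomial-time map from 3-SAT formulas with $s$ clauses to rational subspaces $\mathcal L\subseteq\mathbb C^n$, where $n\le s\operatorname{polylog}s$, with the following properties. If the formula is satisfiable, then $\mathcal L$ contains a vector $\sigma\in\{\pm1\}^n$. Otherwise $\Delta(u)\ge\gamma$ for every unit vector $u\in\mathcal L$.*

*Proof:* A 2-out-of-4-SAT clause on sign variables is an equation $\pm\sigma_{v_1}\pm\sigma_{v_2}\pm\sigma_{v_3}\pm\sigma_{v_4}=0$. We use the following consequence of Dinur's PCP theorem [22], given in [16, Section 3]. There are constants $d$ and $\delta_0>0$ such that 3-SAT reduces in polynomial time to 2-out-of-4-SAT with $n\le s\operatorname{polylog}s$ variables, each occurring at most $d$ times. Satisfiable formulas give satisfiable instances. For unsatisfiable formulas, every assignment violates at least a fraction $\delta_0$ of the clauses. After unused variables are deleted, there are at least $n/4$ clauses.

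Let $\mathcal L$ be the complex solution space of the clause equations. The satisfiable case is clear. Otherwise, take a unit vector $u\in\mathcal L$, rotate its phase so that $\mu=\mu(u)\ge0$, and write $\Delta=\Delta(u)$. The triangle inequality gives $n\mu\ge1-\Delta$.

Choose signs with $\operatorname{Re}(\sigma_vu_v)\ge0$, and set $r_v=u_v-\sqrt\mu\,\sigma_v$. Then

$$
|r_v|^2\le|u_v-\sqrt\mu\,\sigma_v|\,|u_v+\sqrt\mu\,\sigma_v|=|u_v^2-\mu| .
$$

On a clause violated by $\sigma$ we have $|\sum\pm r_v|\ge2\sqrt\mu$, so the four terms $|r_v|^2$ sum to at least $\mu$. Summing over the violated clauses gives $\delta_0n\mu/4\le d\Delta$. Hence $\Delta\ge\gamma:=\delta_0/(4d+\delta_0)$. ∎

**Theorem 2.** *There is an absolute constant $\beta_1$ such that it is NP-hard to distinguish matrices that are not injective from matrices with $\beta_A\le\beta_1$.*

The proof, given in Appendix B, combines Lemma 4 with a version of Lemma 2 whose constants do not depend on the dimension.

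## V. Hardness at the Optimal Threshold

We now replace $\beta_1$ by $\beta_0+\epsilon$. When the formula is unsatisfiable, our measurements will behave like Gaussian ones on every pair of signals. The signals will be matrices without a dominant singular value.

**Proposition 1.** *Fix $\delta>0$. Given a 3-SAT formula with $s$ clauses, one can compute in time $2^{\sqrt s\operatorname{polylog}s}$ a rational subspace $\mathcal W\subseteq\mathbb C^{D\times D}$ with the following properties. If the formula is satisfiable, then $\mathcal W$ contains $\tau\tau^T$ for some $\tau\in\{\pm1\}^D$. Otherwise $\|Z\|\le\delta\|Z\|_F$ for every $Z\in\mathcal W$.*

This is a form of the hardness result of [14], [16] for optimization over product states. We need an exactly rational subspace and a real witness, so we give a proof in Appendix C. The next lemma is proved in Appendix D.

**Lemma 5.** *For every $\eta>0$ there are $t\ge4$ and $\delta>0$ such that the following holds for all $D$. Let $G_1,G_2\in\mathbb C^{D\times2D}$ be orthonormal in the Frobenius inner product, with $\|G_1\|,\|G_2\|\le\delta$. Let the $4D$ entries of $g,h\in\{\pm1\}^D$ and $\xi\in\{\pm1\}^{2D}$ be $t$-wise independent uniform signs. Then the variables $z_j=(g+\mathrm ih)^TG_j\xi/\sqrt2$ satisfy*

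$$
\mathbb E|z_1z_2|\le\pi/4+\eta .
$$

**Theorem 3.** *Fix $\epsilon>0$. A 3-SAT formula with $s$ clauses can be mapped in time $2^{\sqrt s\operatorname{polylog}s}$ to a matrix $A$ such that*

- *if the formula is satisfiable, then $A$ is not injective;*
- *if it is unsatisfiable, then $\beta_A\le\beta_0+\epsilon$.*

*Consequently, under ETH, these two cases cannot be distinguished in time $\exp\big((\log T)^{2-c}\big)$ for any $c>0$, where $T$ is the input length. In particular, they cannot be distinguished in polynomial time.*

*Proof:* Choose $\kappa>1$ and $\eta\in(0,1-\pi/4)$ with

$$
\kappa\,(1-\pi/4-\eta)^{-1/2}\le\beta_0+\epsilon .
$$

Take $t$ and $\delta$ from Lemma 5, and $\mathcal W$ from Proposition 1. Define the signal space

$$
\mathcal S=\big\{G=[\,Z_1\ \ Z_2\,]:\ Z_1,Z_2\in\mathcal W\big\}.
$$

With $g,h,\xi$ as in Lemma 5, put $a=g+\mathrm ih$, and let the random row be the functional $G\mapsto a^TG\xi$. Lemma 3 produces $A$ within the stated time.

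Suppose the formula is satisfiable. Take $p=[\,\tau\tau^T\ \ 0\,]$ and $q=[\,0\ \ \tau\tau^T\,]$, and split $\xi=(\xi_1,\xi_2)$ into halves. The row takes the values $(a^T\tau)(\tau^T\xi_1)$ and $(a^T\tau)(\tau^T\xi_2)$ on $p$ and $q$. These are real multiples of one complex number. Every row therefore accepts $(p,q)$, and $A$ is not injective.

Suppose the formula is unsatisfiable. Every $G\in\mathcal S$ satisfies

$$
\|G\|^2\le\|Z_1\|^2+\|Z_2\|^2\le\delta^2\|G\|_F^2 .
$$

By 4-wise independence, $\mathbb E|a^TG\xi|^2=2\|G\|_F^2$. An orthogonal pair as in Lemma 3(b) can be written $\alpha_1G_1,\ \alpha_2G_2$, where $G_1,G_2\in\mathcal S$ are orthonormal, $\alpha_j\ge0$ and $\alpha_1^2+\alpha_2^2=1$. Lemma 5 gives

$$
\mathbb E\big(\alpha_1|z_1|-\alpha_2|z_2|\big)^2=1-2\alpha_1\alpha_2\,\mathbb E|z_1z_2|\ge1-\pi/4-\eta .
$$

Lemma 3(b), with $U=2$ and $\ell=2(1-\pi/4-\eta)$, yields $\beta_A\le\beta_0+\epsilon$.

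Finally, $\log T\le\sqrt s\operatorname{polylog}s$. An algorithm with the stated running time would therefore decide 3-SAT in time $2^{o(s)}$. ∎

We close with three remarks.

**Remark 1:** Consider any criterion of the form "$A$ is injective if and only if every partition of its rows passes a certain polynomial-time test". It would place non-injectivity in NP. By Theorem 1, no such criterion exists over $\mathbb C$ unless $\mathrm{NP}=\exists\mathbb R$. The same holds if partitions are replaced by any objects of polynomial size.

**Remark 2:** Lemma 2 also separates the real and complex cases unconditionally. Using (3), encode the equations

$$
(2u_1-u_0)^2=0,\qquad u_0u_{j+1}=u_j^2\quad(1\le j<n),\qquad u_n^2=0 .
$$

Their only solution is zero, so we obtain an injective matrix with bounded entries and $M=2n+2$. Now take $u_0=1$ and $u_j=2^{-2^{j-1}}$. The signals $(u,\mathrm iu)$ and $(u,-\mathrm iu)$ are at distance at least $2$, and their measurements differ only in the last row, by $2u_n$. Hence $\beta_A\ge2^{2^{M/2-2}}$. In contrast, the formula of [3] bounds the real condition number of an injective integer matrix by $\|A\|^M$, because a nonsingular integer Gram matrix has determinant at least one.

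**Remark 3:** Theorem 2 assumes only $\mathrm P\ne\mathrm{NP}$, whereas the optimal threshold in Theorem 3 relies on ETH. We do not prove NP-hardness at that threshold. All of the results concern the worst case, and they do not exclude efficient tests for special families of matrices.

## VI. Appendix

### A. Proof of Theorem 1

Condition (b) of Lemma 1 is an existential sentence over the reals, since independence can be expressed by a Gram determinant. Injectivity is therefore in $\forall\mathbb R$.

**Step 1: Part (a).** The problem ETR-INV asks whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$. It is $\exists\mathbb R$-complete [23].

Introduce a variable $u_0$, and a variable $x'$ for each original variable $x$. Replace the three kinds of equations by

$$
(x-u_0)^2=0,\qquad(x+y-z)^2=0,\qquad xy=u_0^2 .
$$

For each original variable, add the equation

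$$
(x')^2=(2x-u_0)(2u_0-x).\tag{4}
$$

If $u_0=0$, then (4) reads $(x')^2=-2x^2$, and all variables vanish. If $u_0=1$, then (4) can be solved for $x'$ exactly when $x\in[1/2,2]$. The homogeneous system thus has a nonzero real solution if and only if the ETR-INV instance is solvable.

Let $n$ be the number of variables. Let $A_0$ consist of $\mathcal G_n$ and one row (3) for each equation, and let $N_0$ be its number of rows. By Lemma 2, $A_0$ is injective if and only if the instance is unsolvable. Its rows have the form required in (a).

**Step 2: Part (b).** We use two families of polynomial evaluations, as in [6], [7], but with weights that repeat periodically.

Let $k=\max\{n,N_0^{\lceil1/\epsilon\rceil}\}$ and $M=k+n$. Index the coordinates by $0,\dots,M-1$, and put

$$
J=\{0,\dots,n-1\}\cup\{k,\dots,k+n-1\},\qquad c_j=1+\mathrm i\,(j\bmod k).
$$

Let $A$ consist of the rows of $A_0$, placed on the coordinates $J$, together with the rows

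$$
(t^j)_{j=0}^{M-1}\quad\text{and}\quad(c_jt^j)_{j=0}^{M-1},\qquad t=1,\dots,2M-1 .
$$

Then $N=4M-2+N_0\le4M+M^\epsilon$, and the entries have polynomial length.

Suppose $A_0$ is not injective. Place the pair $\big((u,0),(0,u)\big)$ of Lemma 2 on $J$, and call the result $(p,q)$. Each new row satisfies $\phi^Tq=t^k\phi^Tp$, so it accepts $(p,q)$. Thus $A$ is not injective.

Conversely, suppose every row of $A$ accepts a pair $p,q$ that is independent over $\mathbb R$. For real $t$, the expressions

$$
\operatorname{Im}\Big(\overline{\textstyle\sum_jp_jt^j}\ \textstyle\sum_lq_lt^l\Big),\qquad\operatorname{Im}\Big(\overline{\textstyle\sum_jc_jp_jt^j}\ \textstyle\sum_lc_lq_lt^l\Big)
$$

are polynomials of degree at most $2M-2$ with $2M-1$ roots. Both vanish identically.

Let $j$ and $l$ be the first nonzero coordinates of $p$ and $q$, and assume $j\le l$. The lowest coefficient of the first polynomial shows that $\bar p_jq_l$ is real. If $j=l$, subtract the real multiple $(q_j/p_j)\,p$ from $q$. We may therefore assume $j<l$.

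The lowest coefficients of the two polynomials now give $\operatorname{Im}(\bar c_jc_l)=0$, that is, $j\equiv l\pmod k$. Since $M\le2k$, this forces $l=j+k$ and $j<n$, so $j,l\in J$. As $p_j\ne0$, $q_j=0$ and $q_l\ne0$, the restrictions of $p$ and $q$ to $J$ are independent. Every row of $A_0$ accepts them, so $A_0$ is not injective.

**Step 3: Part (c).** We adapt the dimension count of [1], [4]. Put $m=2n$, $M=N_0+2m+2$ and $N=4M-4$. Let $\phi_1,\dots,\phi_N\in\mathbb C^m$ be the rows of $A_0$, followed by rows $(1,t,\dots,t^{m-1})$ for $t=1,\dots,N-N_0$. Let $A(\psi)$ have the rows $(\phi_j,\psi_j)$ with $\psi_j\in\mathbb C^{M-m}$. We regard $\psi$ as a point of $\mathbb R^\nu$, where $\nu=2N(M-m)$.

If $A_0$ is not injective, pad the real pair of Lemma 2 with zeros. Real rows accept real pairs, so $A(\psi)$ is not injective for any $\psi$.

Now suppose $A_0$ is injective, and let $\mathcal B$ be the set of $\psi$ for which $A(\psi)$ is not. We claim that the semialgebraic set $\mathcal B$ has dimension less than $\nu$. For $\psi\in\mathcal B$, take $H$ from Lemma 1(c), with diagonal blocks of sizes $m$ and $M-m$. Since $A_0$ is injective, $H_{12}$ and $H_{22}$ are not both zero.

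*Case $H_{22}\ne0$.* The Hermitian matrices of rank at most two and unit norm form a set of dimension $4M-5$. For fixed $H$, the $j$th row imposes a nontrivial polynomial equation on $\psi_j$ alone. The pairs $(H,\psi)$ in this case thus form a set of dimension at most $(4M-5)+(\nu-N)=\nu-1$.

*Case $H_{22}=0$ and $H_{12}\ne0$.* Here $H$ is indefinite, so $H=xx^H-yy^H$. After a change of phase, $x$ and $y$ have the same second block. With $\zeta=x-y$ and $\omega=x+y$, we get $2H=\zeta\omega^H+\omega\zeta^H$, where $\zeta=(\zeta_1,0)$, $\zeta_1\ne0$ and $\omega_2\ne0$. The $j$th equation becomes

$$
\operatorname{Re}\Big(\phi_j^T\zeta_1\ \overline{\phi_j^T\omega_1+\psi_j^T\omega_2}\Big)=0 .
$$

It is nontrivial in $\psi_j$ whenever $\phi_j^T\zeta_1\ne0$, which holds for at least $N-N_0-m$ of the Vandermonde rows. This number exceeds $2m+2M$, the dimension of the set of pairs $(\zeta,\omega)$. This case therefore also contributes dimension less than $\nu$, and the claim follows.

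By Lemma 1(b), $\mathcal B$ is defined by an existential formula with polynomially many variables and polynomials, all of degree at most four. Quantifier elimination [24, Chapter 14] gives an equivalent quantifier-free formula with $2^{\operatorname{poly}(M)}$ polynomials of degree $2^{\operatorname{poly}(M)}$. Since $\mathcal B$ has empty interior, it lies in the zero set of the product of the nonzero polynomials in that formula. This product also has degree $2^{\operatorname{poly}(M)}$.

Choose the coordinates of $\psi$ as independent uniform integers with sufficiently many bits. By the Schwartz–Zippel lemma, polynomially many bits ensure $\psi\notin\mathcal B$ with probability at least $2/3$. ∎

### B. Proof of Theorem 2

Take $\mathcal L$ from Lemma 4 and put $\mathcal S=\mathcal L\oplus\mathcal L$. Let $\xi_1,\dots,\xi_{4n}$ be 8-wise independent signs. Define $z=(g,h)\in\mathbb R^{2n}$ by $z_j=\xi_j+\xi_{j+2n}$, and set $a=g+\mathrm ih$. Let $v,w$ be independent and uniform in $\{1,\dots,n\}$, and let $r=\lceil\sqrt n\,\rceil$. The row $\phi$ has one of five types, each with probability $1/5$:

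$$
(a,0),\qquad(0,a),\qquad(a,a),\qquad(g,h),\qquad r\,(e_w+\mathrm ie_v,\ e_v+\mathrm ie_w).
$$

Apply Lemma 3 with $\kappa=2$.

The first four types have $f_\phi\equiv0$, and the fifth has $f_\phi(u)=r^2(u_w^2-u_v^2)$. If the formula is satisfiable, every row accepts $\big((\sigma,0),(0,\sigma)\big)$, so $A$ is not injective. From now on, assume that the formula is unsatisfiable. All constants in $O(\cdot)$ are absolute.

**Step 1: Upper bounds.** For the five types, $\mathbb E|\phi^Tx|^2$ is at most $4$, $4$, $8$, $2$ and $8r^2/n\le32$ times $\|x\|^2$, respectively. We may thus take $U=32$. By the spectral theorem, each type satisfies

$$
\mathbb E|\phi^TX\bar\phi|\le32\|X\|_*\qquad\text{for every Hermitian }X.\tag{5}
$$

**Step 2: A lower bound for quadratic forms.** Let $R$ be real symmetric, and put $F=z^TRz$. Then

$$
\mathbb EF^2\ge\operatorname{Var}F=4\sum_jR_{jj}^2+16\sum_{j<l}R_{jl}^2\ge4\|R\|_F^2 .
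$$

Bonami's inequality [25, Chapter 9] states that $\mathbb EF^4\le81(\mathbb EF^2)^2$ for polynomials of degree two in independent signs. These moments are unchanged under 8-wise independence. Hölder's inequality now gives

$$
\mathbb E|z^TRz|\ge\frac{(\mathbb EF^2)^{3/2}}{(\mathbb EF^4)^{1/2}}\ge\frac29\|R\|_F .\tag{6}
$$

For Hermitian $X$, we have $a^TX\bar a=z^TRz$ with

$$
R=\begin{bmatrix}\operatorname{Re}X&\operatorname{Im}X\\-\operatorname{Im}X&\operatorname{Re}X\end{bmatrix}.
$$

Hence also $\mathbb E|a^TX\bar a|\ge\frac29\|X\|_F$.

**Step 3: Approximation by a rank-one block.** Let $x,y\in\mathcal S$ be orthogonal with $\|x\|^2+\|y\|^2=1$. Put

$$
H=xx^H-yy^H,\qquad\eta=\mathbb E|\phi^TH\bar\phi| .
$$

Then $\|H\|_F\ge1/\sqrt2$, and the expectation of $|\phi^TH\bar\phi|$ within each type is at most $5\eta$. Step 2, applied to the first four types, shows that the matrices

$$
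H_{11},\qquad H_{22},\qquad H_{11}+H_{22}+H_{12}+H_{12}^H,\qquad\operatorname{Re}H
$$

all have Frobenius norm $O(\eta)$. Let $S$ be the symmetric part of $\operatorname{Im}H_{12}$. It follows that $\|H-K(S)\|_F=O(\eta)$.

Since $\mathcal L$ is closed under conjugation, it contains the range of $S$. Let $\lambda$ be an eigenvalue of $S$ of largest modulus, with real unit eigenvector $u\in\mathcal L$. If $S=0$, take any real unit vector in $\mathcal L$.

The eigenvalues of $K(S)$ are those of $S$ and their negatives. Thus $\lambda K(uu^T)$ is a best Frobenius approximation of $K(S)$ of rank at most two. As $H$ also has rank at most two,

$$
\|H-\lambda K(uu^T)\|_F\le2\|H-K(S)\|_F=O(\eta).\tag{7}
$$

The matrix on the left has rank at most four, so its nuclear norm is $O(\eta)$ as well.

**Step 4: Using the gap.** For the fifth type, (2), (5) and (7) give

$$
2|\lambda|\,r^2\,\mathbb E_{v,w}|u_v^2-u_w^2|=O(\eta).
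$$

By Jensen's inequality, $r^2\,\mathbb E_{v,w}|u_v^2-u_w^2|\ge\Delta(u)\ge\gamma$. Hence $|\lambda|=O(\eta/\gamma)$, and (7) gives $1/\sqrt2\le\|H\|_F=O(\eta/\gamma)$. So $\eta$ is at least a positive absolute constant.

Finally, the Cauchy–Schwarz inequality and Step 1 give

$$
\eta^2\le\mathbb E\big(|\phi^Tx|-|\phi^Ty|\big)^2\cdot\mathbb E\big(|\phi^Tx|+|\phi^Ty|\big)^2\le64\,\mathbb E\big(|\phi^Tx|-|\phi^Ty|\big)^2 .
$$

Lemma 3(b) now bounds $\beta_A$ by an absolute constant. ∎

### C. Proof of Proposition 1

The use of about $\sqrt n$ tensor factors is due to [16]. Steps 2 and 3 follow [14].

Take $\mathcal L$ from Lemma 4, and put $k=\lceil100\sqrt n/\gamma^2\rceil$ and $V=(\mathbb C^n)^{\otimes k}$. Let $\mathcal X$ be the space of symmetric tensors $X\in\mathcal L^{\otimes k}$ such that, for all $j_3,\dots,j_k$, the entry $X_{v,v,j_3,\dots,j_k}$ does not depend on $v$. Let $P$ be the orthogonal projector of $V$ onto $\mathcal X$.

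On $V\otimes V$, let $F_j$ exchange the $j$th factors of the two copies of $V$. Define

$$
\Pi=\prod_{j=1}^k\frac{I+F_j}2,\qquad B=(P\otimes P)\,\Pi\,(P\otimes P).
$$

The matrix $B$ is rational, and $0\preceq B\preceq I$. Put $\rho=1-11/1024$, and fix a positive integer $m$ with $\rho^m\le\delta^2$.

Let $\mathcal W$ be the fixed space of $B^{\otimes m}$. Grouping the $m$ first copies of $V$ and the $m$ second copies, we view it as a subspace of $V^{\otimes m}\otimes V^{\otimes m}=\mathbb C^{D\times D}$. Here $D=n^{km}=2^{O(\sqrt n\log n)}$, so rational linear algebra computes $\mathcal W$ in the stated time.

If the formula is satisfiable, then $\sigma^{\otimes k}\in\mathcal X$, and $\mathcal W$ contains $\tau\tau^T$ with $\tau=\sigma^{\otimes km}$. From now on, assume that the formula is unsatisfiable.

**Step 1: The space $\mathcal X$ is far from product vectors.** We show that

$$
|\langle X,u_1\otimes\cdots\otimes u_k\rangle|^2\le1/2\tag{8}
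$$

for all unit $X\in\mathcal X$ and unit $u_1,\dots,u_k$. By Banach's theorem [26], a symmetric multilinear form on a finite-dimensional Hilbert space attains its norm at $u_1=\dots=u_k$. After projecting onto $\mathcal L$, it suffices to consider $u^{\otimes k}$ for a unit vector $u\in\mathcal L$. Write $\Delta=\Delta(u)\ge\gamma$.

Choose unimodular $\theta_v$ with $\overline{(u_v^2-\mu(u))}\,\theta_v=|u_v^2-\mu(u)|$. Put

$$
c_v=\theta_v-\frac1n\sum_w\theta_w,\qquad C=\sum_vc_v\,e_v\otimes e_v .
$$

Then $\sum_vc_v=0$, $|c_v|\le2$ and $\langle u\otimes u,C\rangle=\Delta$.

For each two-element set $I\subseteq\{1,\dots,k\}$, let $Y_I\in V$ have $C$ in the positions $I$ and $u$ in every other position. The definition of $\mathcal X$ gives $Y_I\perp\mathcal X$. Also $\langle u^{\otimes k},Y_I\rangle=\Delta$, and

$$
\langle Y_I,Y_{I'}\rangle=\begin{cases}\sum_v|c_v|^2\le4n,&I=I',\\[2pt]\sum_v|c_v|^2|u_v|^2\le4,&|I\cap I'|=1,\\[2pt]\Delta^2,&I\cap I'=\emptyset.\end{cases}
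$$

Let $Y$ be the average of the $Y_I$. Each $I$ meets $2(k-2)$ other sets, so

$$
\|Y-\Delta u^{\otimes k}\|^2=\|Y\|^2-\Delta^2\le\frac{4n+8k}{\binom k2}\le\frac{\gamma^2}2 .
$$

Since $X\perp Y$, we get $\Delta^2|\langle X,u^{\otimes k}\rangle|^2\le\gamma^2/2$. This proves (8).

**Step 2: The product test.** For a positive semidefinite operator $B'$ on a bipartite space, let $\operatorname{sep}(B')$ be the maximum of $\langle\alpha\otimes\beta,B'(\alpha\otimes\beta)\rangle$ over unit vectors $\alpha,\beta$. We use two results of [14] (Lemma 2 and Theorem 1 there).

First, for unit $\alpha,\beta\in V$,

$$
\langle\alpha\otimes\beta,\Pi(\alpha\otimes\beta)\rangle=2^{-k}\sum_{I\subseteq\{1,\dots,k\}}\operatorname{Tr}(\alpha_I\beta_I),
$$

where $\alpha_I$ is the reduced density matrix of $\alpha$ on the factors in $I$. Second, if the squared overlap of $\alpha$ with every unit product vector is at most $1-\varepsilon$, then this expression at $\beta=\alpha$ is at most $1-11\varepsilon/512$.

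We have $2\operatorname{Tr}(\alpha_I\beta_I)\le\operatorname{Tr}\alpha_I^2+\operatorname{Tr}\beta_I^2$. Together with (8), this bounds the expression by $\rho$ for all unit $\alpha,\beta\in\mathcal X$. Hence $\operatorname{sep}(B)\le\rho$.

**Step 3: Amplification.** The symmetric projector on $\mathbb C^n\otimes\mathbb C^n$ is a positive multiple of the average of $ww^H\otimes ww^H$ over unit vectors $w$. Thus $B$ is a finite sum $\sum_jE_j\otimes E_j'$ with $E_j,E_j'\succeq0$.

Let $B'\succeq0$ be another bipartite operator, and let $\alpha,\beta$ be unit vectors on the two sides of $B\otimes B'$. Tracing out the factors on which $B$ acts, define

$$
\alpha_j=\operatorname{Tr}_1[(E_j\otimes I)\alpha\alpha^H]\succeq0,\qquad\beta_j=\operatorname{Tr}_1[(E_j'\otimes I)\beta\beta^H]\succeq0 .
$$

Then

$$
\langle\alpha\otimes\beta,(B\otimes B')(\alpha\otimes\beta)\rangle=\sum_j\operatorname{Tr}[B'(\alpha_j\otimes\beta_j)]\le\operatorname{sep}(B')\sum_j\operatorname{Tr}\alpha_j\operatorname{Tr}\beta_j .
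$$

The last sum is the expectation of $B$ in a product of two density matrices, so it is at most $\operatorname{sep}(B)$. By induction, $\operatorname{sep}(B^{\otimes m})\le\rho^m\le\delta^2$.

For $Z\in\mathcal W$ with $\|Z\|_F=1$, the projector onto the tensor $Z$ is dominated by $B^{\otimes m}$. Therefore

$$
\|Z\|^2=\max_{\|\alpha\|=\|\beta\|=1}|\langle Z,\alpha\otimes\beta\rangle|^2\le\delta^2 .\qquad∎
$$

### D. Proof of Lemma 5

Suppose the lemma fails for some $\eta$. Then there is a sequence of counterexamples with $t\to\infty$ and $\delta\to0$. We show that along this sequence $(z_1,z_2)$ converges in distribution to a pair of independent standard complex Gaussians.

**Step 1: Fully independent signs.** First replace the signs by fully independent ones, and put $w_j=G_j\xi$. The inner product $w_j^Hw_l=\xi^TG_j^HG_l\xi$ has mean $1$ if $j=l$ and mean $0$ otherwise. Its variance is at most $2\|G_j^HG_l\|_F^2\le2\delta^2$.

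Each row of $G_j$ has norm at most $\delta$, and the squared row norms sum to one. Hence $\mathbb E\sum_r|(w_j)_r|^4\le3\delta^2$.

Fix $\lambda_1,\lambda_2\in\mathbb C$ and put $w=\lambda_1w_1+\lambda_2w_2$. By the preceding bounds, $\|w\|^2\to|\lambda_1|^2+|\lambda_2|^2$ in probability, and $\mathbb E\sum_r|w_r|^4\to0$, where $w_r$ now denotes a coordinate of $w$. Using $|\cos\theta-e^{-\theta^2/2}|\le\theta^4$, we get

$$
\mathbb E\big[e^{\mathrm i\operatorname{Re}(\lambda_1z_1+\lambda_2z_2)}\,\big|\,\xi\big]=\prod_r\cos\frac{\operatorname{Re}w_r}{\sqrt2}\cos\frac{\operatorname{Im}w_r}{\sqrt2}=e^{-\|w\|^2/4}+O\Big(\sum_r|w_r|^4\Big).
$$

The characteristic function of $(z_1,z_2)$ therefore tends to $e^{-(|\lambda_1|^2+|\lambda_2|^2)/4}$, which is that of the claimed limit.

The real and imaginary parts of $z_j$ are polynomials of degree two in the signs, with second moment at most one. By hypercontractivity [25, Chapter 9], their moments of each order are bounded along the sequence. All mixed moments thus converge to the Gaussian ones.

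**Step 2: Limited independence.** A mixed moment of order $d$ is the expectation of a polynomial of degree at most $2d$ in the signs. Once $t\ge2d$, it has the same value for the original $t$-wise independent signs. The Gaussian law is determined by its moments, so the original sequence has the same limit in distribution.

The fourth moments are bounded, so $|z_1z_2|$ is uniformly integrable. A standard complex Gaussian has mean modulus $\sqrt\pi/2$. Hence $\mathbb E|z_1z_2|\to\pi/4$, a contradiction. ∎
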